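\documentclass[aps,prb,onecolumn,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Band inversion of excited polaron states in the Holstein model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The excited polaron bands below the phonon threshold are studied analytically for the Holstein model on the infinite lattice. An effective one-phonon Hamiltonian is derived, with error bounds that are uniform in the coupling $g$ and hold for hoppings $t$ up to order $g$ ($\hbar\omega=1$). In one dimension it is proved that, for every $g>1$ and small $t$, the first excited band has Zak phase $\pi$, so that its Wannier states are centered on the bonds. At strong coupling, the leading dispersions of the lowest excited bands are obtained in closed form in any dimension $d$. The first excited band is shown to undergo exactly one inversion in this range, at $t_c\simeq4(1+1/d)\,g^6e^{-g^2}$. There the bands meet in a cone at the zone corner, the Zak phase changes from $\pi$ to $0$, and the quasiparticle weight jumps away from zero. For $d\geq2$ the first excited band is isolated only above $t_c$. For $d=1$, $t_c$ is determined with an exponentially small relative error.
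\end{abstract}

\maketitle

\section{Introduction}

The Holstein model\cite{Holstein} has served for more than sixty years as the reference model of a lattice polaron. Its ground state depends analytically on the parameters,\cite{Loewen} so that self-trapping is only a crossover. The excited states are subject to no such restriction. They may therefore distinguish sharply between regimes which the ground state connects smoothly.

Bound states of the small polaron and a phonon were found at strong coupling by Gogolin.\cite{Gogolin} In the adiabatic theory they are the softened breathing and pinning vibrations of the self-trapped polaron.\cite{Kalosakas} Bon\v ca, Trugman, and Batisti\'c\cite{Bonca} showed, to first order in the hopping $t$, that in one dimension an excited band is bound for $g>\hbar\omega$. Bari\v si\'c\cite{Barisic04} then obtained three excited bands by exact diagonalization, assigned a parity to each, and observed that the first two cross near the zone boundary. Later work confined the parity labels to $K=0,\pi$ and examined the hybridization of the bands.\cite{Barisic06,Barisic08} Vidmar, Bon\v ca, and Trugman\cite{Vidmar} noted numerically that the lowest excited band can be even at $K=0$ and odd at $K=\pi$. These results rest on numerics or on expansions without error bounds.

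The rigorous theory of excited polaron states has dealt mainly with the continuum Fr\"ohlich model. There, excited bound states are absent at weak coupling,\cite{Seiringer,Mitrouskas} and their number diverges at strong coupling.\cite{MS,Spectrum} Since that model has no Brillouin zone, these results do not bear on the way lattice bands are connected across the zone.

The present paper proves that the exchange of the breathing and pinning levels is a topological transition of the excited bands, and locates it. Two energies compete. One is the softening $a=t^2/4g^4$, which attaches the extra phonon to the site of the polaron. The other is the phonon-assisted hopping $\tau=tg^2e^{-g^2}$, which attaches it to a bond. Both terms are known from formal perturbation theory.\cite{Gogolin,Kalosakas,Bonca} Here they are controlled together, on the infinite lattice and without a phonon cutoff. This makes it possible to prove that the bands touch exactly, that the transition is unique within the range treated, and that its counterpart in higher dimensions lifts a degeneracy enforced by symmetry.

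Interaction-induced topological bands are known for bound pairs of particles.\cite{Salerno,Stepanenko} The term topological polaron has also been used for impurities in topological hosts\cite{Grusdt} and for polar textures.\cite{Luo} In the present case neither the electron nor the phonon band has any such structure. To our knowledge, the Zak phase of the excited Holstein bands and the critical hopping have not been determined before.

\section{Holstein polaron problem}

One electron on the lattice $\mathbb Z^d$ is described by
\begin{equation}
\hat H=-t\sum_{x,\nu}c^\dagger_{x+\nu}c_x+\sum_xb_x^\dagger b_x-g\sum_xc_x^\dagger c_x\,(b_x^\dagger+b_x)\;,
\end{equation}
where $\nu$ runs over the nearest-neighbor vectors $\pm\nu_1,\dots,\pm\nu_d$. The phonon energy and the lattice constant are set to one, and $t>0$.

Let $N$ be the phonon number, $\Omega$ the phonon vacuum, and $T_x$ the translation of the phonons by $x$. For real $f\in\ell^2(\mathbb Z^d)$ put $b(f)=\sum_xf(x)b_x$, $\phi(f)=b^\dagger(f)+b(f)$, and $W(f)=\exp[b^\dagger(f)-b(f)]$. Let $\delta_x$ be the unit vector at site $x$, and $u_x=\delta_x-\delta_0$. On the Lang-Firsov\cite{LF} Bloch states $\sum_xe^{iK\cdot x}c_x^\dagger T_xW(g\delta_0)\psi$, the operator $\hat H+g^2$ acts on the phonon vector $\psi$ as
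\begin{equation}
H(K)=N-tV(K)\;,\qquad V(K)=\sum_\nu e^{iK\cdot\nu}S_\nu\;,\qquad S_x=W(gu_x)T_x\;.
\end{equation}
Since $S_x=W(-g\delta_0)T_xW(g\delta_0)$, the $S_x$ are unitary and $S_xS_y=S_{x+y}$.

The min-max values of $H(K)$, counted with multiplicity, are denoted by $E_K^{(0)}\leq E_K^{(1)}\leq\dots$. The phonon threshold is $E^{(c)}=\min_KE_K^{(0)}+1$. A band, or a group of bands, is called isolated if at every $K$ it lies below $E^{(c)}$ and is separated from the rest of the spectrum of $H(K)$. The zone corner is $\Pi=(\pi,\dots,\pi)$.

An element $\mathcal R$ of the cubic point group permutes the phonon sites, and $\mathcal RH(K)\mathcal R^{-1}=H(\mathcal RK)$. In particular, the inversion $I$ defines a parity when every $K_l$ is $0$ or $\pi$. At other momenta $H(K)$ commutes with $\mathcal CI$, where $\mathcal C$ is complex conjugation. This operator is antiunitary and supplies no quantum number, because $\psi\to i\psi$ turns $\mathcal CI\psi=\psi$ into $\mathcal CI\psi=-\psi$.

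The quantity that characterizes an isolated band as a whole is its Zak phase $\theta=i\oint\langle\psi_K|\partial_K\psi_K\rangle\,dK$. For $d=1$, $\theta/2\pi$ is the mean electron position in a Wannier state, modulo one. For a group of bands the phases are summed, and for $d\geq2$ the loop is taken along a coordinate axis. If $n_0$ and $n_\pi$ are the numbers of odd states at the center and at the end of that axis, then\cite{Zak,Alexandradinata}
\begin{equation}
e^{i\theta}=(-1)^{n_0+n_\pi}\;.\label{zak}
\end{equation}
Indeed, choose a $\mathcal CI$-invariant orthonormal frame on one half of the loop and carry it to the other half by $I$. The trace of the connection vanishes in such a frame. The two halves are joined by orthogonal matrices with determinants $(-1)^{n_0}$ and $(-1)^{n_\pi}$, which gives Eq.~(\ref{zak}).

\section{Effective Hamiltonian}\label{method}

One-phonon states are identified with $\ell^2(\mathbb Z^d)$. On this space define
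\begin{equation}
\mathcal T(K)=\sum_\nu e^{iK\cdot\nu}T_\nu\;,\qquad A=\sum_\nu|u_\nu\rangle\langle u_\nu|\;,\qquad B(K)=\sum_\nu e^{iK\cdot\nu}|u_\nu\rangle\langle u_{-\nu}|\;.
\end{equation}
The following parameters are used throughout:
\begin{equation}
\tilde t=te^{-g^2},\quad \tau=g^2\tilde t,\quad m=2g^2,\quad a=\frac{t^2}{m^2},\quad \epsilon=\frac1{g^2}+\frac{|t|}g,\quad \gamma=\sum_l\cos K_l\;.
\end{equation}
The symbol $O(\cdot)$ denotes a norm bound whose constant depends only on $d$.

\begin{proposition}\label{prop}
There is $c_0=c_0(d)>0$ such that the following holds for $g\geq1$ and $0<t\leq c_0g$. The spectrum of $H(K)$ below $3/2$ consists of a simple eigenvalue $E_K^{(0)}<1/2$ and a part in $(1/2,3/2)$. On the latter, $H(K)$ is unitarily equivalent to an operator $h(K)$ on $\ell^2(\mathbb Z^d)$. With a $K$-independent shift $E_s$,
\begin{align}
E_K^{(0)}&=-E_s-2\tilde t\gamma+O(a\epsilon)\;,\label{E0}\\
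h(K)&=1-E_s-\tilde t\,\mathcal T(K)-\tau B(K)-aA+O(a\epsilon)\;.\label{h}
\end{align}
The equivalence respects the point group and maps $f$ to the one-phonon state $f$, up to $O(t/g)\|f\|$. Moreover, $h$ and $E_s$ are analytic for complex $|t|<c_0g$, $|\mathrm{Im}\,K_l|<1$, where Eq.~(\ref{h}) holds with error $O(|a|\epsilon)$.
\end{proposition}

The proof uses the standard Feshbach and des Cloizeaux reductions.\cite{Cloizeaux,Kato} Let $j=0$ or $1$, let $P$ project on the $j$-phonon states, and let $Q=1-P$. The energy $z$ lies on the circle $|z-j|=1/2$, and $t$ and $K$ may be complex.

\emph{Basic bounds.} Put $\rho=(N+1)^{-1/2}$. One has $[b(v),W(v)]=\|v\|^2W(v)$, while $b(v)\rho$ and $\rho\,b(v)$ have norms at most $\|v\|$. Hence $\|\rho W(v)\rho\|\leq2/\|v\|$, that is,
\begin{equation}
\|\rho S_x\rho\|\leq\sqrt2/g\qquad(x\neq0)\;.\label{rho}
\end{equation}
The operator $\rho^{-1}(N-z)^{-1}\rho^{-1}$ is uniformly bounded on the circle and for real $z\leq-1/2$. For small $c_0$ the Neumann series in $t\rho V\rho$ therefore converge. Thus $H-z$ is invertible at these points, and its inverse differs from $(N-z)^{-1}$ by $O(|t|/g)$. On the circle, the operators
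\[
R=Q(N-z)^{-1}\;,\qquad R_t=[Q(H-z)Q]^{-1}\quad\text{(on the range of $Q$)}
\]
remain uniformly bounded after multiplication by $\rho^{-1}$ on both sides.

Next, write $W(v)=e^{-\|v\|^2/2}e^{b^\dagger(v)}e^{-b(v)}$. Between states with a bounded number of phonons, $S_x$ with $x\neq0$ is then bounded by a power of $g$ times $e^{-g^2}$. Such terms will be called negligible. They are $O(g^{-6})$ for all $g\geq1$. The same formula, with $T_{-\nu}u_\nu=-u_{-\nu}$, gives
\begin{equation}
PVP=2e^{-g^2}\gamma\quad(j=0)\;,\qquad PVP=e^{-g^2}(\mathcal T+g^2B)\quad(j=1)\;.\label{first}
\end{equation}

Finally, put $X=N-z-m$. Then
\[
XS_\nu=S_\nu Y_\nu\;,\qquad Y_\nu=N-z-g\phi(u_{-\nu})\;.
\]
The operator $Y_\nu^kP$ is $O(g^k)$ and has at most $j+k$ phonons in its range. Together with Eq.~(\ref{rho}), this gives, for $k\leq3$,
\begin{equation}
\|X^kVP\|=O(g^k)\;,\qquad\|\rho X^kVP\|=O(g^{k-1})\;.\label{X}
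\end{equation}
The same bounds hold with the factors in reverse order.

\emph{Expansion.} The Schur complement formula gives $P(H-z)^{-1}P=F(z)^{-1}$, where
\begin{equation}
F=j-z-tPVP-t^2PVRVP-t^3PVRVRVP-t^4PVRVR_tVRVP\;.\label{F}
\end{equation}
Since $N-z=m+X$, there are two exact identities,
\begin{equation}
R=Q\Big(\frac1m-\frac X{m^2}\Big)+\frac{RX^2}{m^2}
=Q\Big(\frac1m-\frac X{m^2}+\frac{X^2}{m^3}-\frac{X^3}{m^4}\Big)+\frac{X^2RX^2}{m^4}\;.\label{R}
\end{equation}
By Eq.~(\ref{X}), the first identity yields $RVP=VP/m+O(g^{-3})$, and likewise for $PVR$. Hence
\[
PVRVRVP=PV^3P/m^2+O(g^{-5})=O(g^{-5})\;.
\]
Here $PV^3P$ is negligible, because three nearest-neighbor vectors never sum to zero.

Further, $V^2-2d$ is a combination of the $S_x$ with $x\neq0$, and $QP=0$. Equation~(\ref{rho}) then gives
\[
\rho QVRVP=\rho QV^2P/m+O(g^{-3})=O(g^{-3})\;,
\]
and likewise in reverse order. The last term of Eq.~(\ref{F}) is therefore $O(|t|^4g^{-6})$. The last two terms together are $O(|t|^3g^{-5})=O(|a|\epsilon)$.

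For the $t^2$ term, insert the second identity in Eq.~(\ref{R}). Its remainder contributes $O(g^2/m^4)=O(g^{-6})$, by Eq.~(\ref{X}). In the polynomial part, $Q$ may be replaced by $1$ with a negligible error. The term $PS_{\nu'}X^kS_\nu P=PS_{\nu+\nu'}Y_\nu^kP$ is negligible unless $\nu'=-\nu$. In that case
\[
PY_\nu P=j-z\;,\qquad PY_\nu^2P=(j-z)^2+m\big(1+j\,|u_{-\nu}\rangle\langle u_{-\nu}|\big)\;,\qquad PY_\nu^3P=O(g^2)\;,
\]
where the last bound uses $P\phi^3P=0$. Summation over $\nu$ gives
\begin{equation}
t^2PVRVP=2da\,(m+1-j+z)+jaA+O(|a|g^{-2})\;.
\end{equation}
Put
\[
\kappa=1+2da\;,\qquad E_s=2da(m+1)/\kappa\;,\qquad h_j=j-E_s-tPVP-jaA\;.
\]
Both $|a|$ and $\|tPVP\|$ are $O(\epsilon)$, so that
\begin{equation}
F(z)=\kappa\,(h_j-z)+O(|a|\epsilon)\;.\label{F2}
\end{equation}
For small $c_0$ one also has $\|h_j-j\|\leq1/4$.

\emph{Removal of the energy dependence.} The Riesz projector $\tilde P=-(2\pi i)^{-1}\oint(H-z)^{-1}dz$ equals $P+O(|t|/g)$. Define on the range of $P$
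\begin{equation}
G=P\tilde PP\;,\qquad L=P(H-j)\tilde PP\;,\qquad h=j+G^{-1/2}LG^{-1/2}\;.\label{dC}
\end{equation}
Here $G$ and $L$ are the contour integrals of $F^{-1}$ and $(z-j)F^{-1}$. By Eq.~(\ref{F2}),
\[
G=\kappa^{-1}+O(|a|\epsilon)\;,\qquad L=\kappa^{-1}(h_j-j)+O(|a|\epsilon)\;,
\]
and hence $h=h_j+O(|a|\epsilon)$. With Eq.~(\ref{first}), this is Eq.~(\ref{E0}) for $j=0$ and Eq.~(\ref{h}) for $j=1$.

For real $t$ and $K$, the map $J=\tilde PPG^{-1/2}$ is an isometry. It is onto the range of $\tilde P$, since $\|\tilde P-P\|<1$. It satisfies $J^\dagger HJ=h$ and $J=P+O(t/g)$. All the operators in Eq.~(\ref{dC}) are analytic in $t$ and $K$, and covariant under the point group. This completes the proof.

\section{Polaron bands}

\subsection{Results}

The first result covers the whole range $g>1$ in which the first-order theory\cite{Bonca} binds an excited band.

\begin{theorem}\label{th1}
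Let $d=1$. There is an absolute constant $c_1>0$ such that, for
\[
g>1\;,\qquad 0<t\leq c_1\,g^2(g^2-1)^2e^{-g^2}\;,
\]
the first excited band is isolated and $E^{(c)}-E_K^{(1)}\geq\frac12\tilde t\,(g-1/g)^2$ for all $K$. The band is even at $K=0$ and odd at $K=\pi$, and its Zak phase is $\pi$.
\end{theorem}

To describe larger hoppings, define
\begin{equation}
\mu_\pm=(d+1)a+\tau\gamma\pm\sqrt{[(d+1)a+\tau\gamma]^2-(2d+1)(a^2-\tau^2)}\;.\label{mu}
\end{equation}
Let $\mu_1\geq\dots\geq\mu_{2d}$ be the numbers $\mu_+$, $\mu_-$, $a+\tau$, and $a-\tau$, the last two each taken $d-1$ times. Put $\mu_i=0$ for $i>2d$.

\begin{theorem}\label{th2}
For each $d\geq1$ there are $g_0,c>0$ such that, for $g\geq g_0$ and $0<t\leq cg$,
\begin{equation}
E^{(c)}-E_K^{(i)}=\max(\mu_i,0)+O[(a+\tau)\epsilon]\qquad(i\geq1)\label{bands}
\end{equation}
uniformly in $K$. Moreover, there is a critical hopping
\begin{equation}
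t_c(g)=4\Big(1+\frac1d\Big)g^6e^{-g^2}\,[1+O(g^{-2})]\label{tc}
\end{equation}
with the following properties in this range.

(a) For $t<t_c$, the first $d$ excited bands form an isolated group, with Zak phase $\pi$ along every axis. At $\Pi$ they are exactly degenerate and odd, and transform as a vector.

(b) For $t>t_c$, the first excited band is isolated. It is even at $K=0$ and $K=\Pi$, and its Zak phase is $0$ along every axis.

(c) At $t=t_c$, the first $d+1$ excited levels coincide at $\Pi$. The outer two form a cone,
\[
E^{(1),(d+1)}_{\Pi+k}=E^{(1)}_\Pi\mp\tau\sqrt{2+1/d}\;|k|\,[1+O(g^{-2})]+O(\tau k^2)\;.
\]
For every $K\neq\Pi$, $E_K^{(1)}<E_K^{(2)}$ and $E_K^{(d)}<E_K^{(d+1)}$.

(d) For $d=1$, $t\geq\frac34t_c$, and $t\neq t_c$, the second excited band is also isolated. It has the same Zak phase as the first.
\end{theorem}

In one dimension, Eq.~(\ref{mu}) takes the form familiar from a chain with one even and one odd orbital per site,
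\begin{equation}
\mu_\pm=2a+\tau\cos K\pm\sqrt{(a+2\tau\cos K)^2+3\tau^2\sin^2K}\;.
\end{equation}
The two orbitals are the breathing and pinning modes. By Theorem~\ref{th2}, the exact first and second excited bands touch at the single point $t=t_c$, $K=\pi$ of the range considered. Its position can be given beyond all orders in $1/g^2$.

\begin{theorem}\label{th3}
For $d=1$ and $g\geq g_0$,
\begin{equation}
t_c=\frac{g^2-1+\sqrt{9g^4-2g^2+1}}{2\chi}\;e^{-g^2}\,\big[1+O(g^{10}e^{-g^2})\big]\;,\qquad
\chi=me^{-m}\sum_{n\geq2}\frac{m^n}{n!\,(n^3-n)}\;.\label{tc1}
\end{equation}
\end{theorem}

Theorem~\ref{th1} is proved in Sec.~\ref{small}, Theorem~\ref{th2} in Secs.~\ref{strong}--\ref{parity}, and Theorem~\ref{th3} in Sec.~\ref{critical}.

\subsection{Small hopping}\label{small}

The function $g(g^2-1)^2e^{-g^2}$ is bounded, so Proposition~\ref{prop} applies when $c_1$ is small. It gives
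\[
h(K)-E^{(c)}=\tilde t\,h'(K)+O(a)\;,\qquad h'(K)=2-\mathcal T(K)-g^2B(K)\;.
\]
Here $2-\mathcal T\geq0$, and $B$ has exactly one positive eigenvalue. The second min-max value of $h'$ is therefore nonnegative.

For the first, take $f(0)=0$ and $f(n)=e^{iK(n-\frac12\mathrm{sgn}\,n)}y^{|n|-1}$ for $n\neq0$, with $y=g^{-2}$. Then
\[
\langle f|2-\mathcal T|f\rangle=\sum_n|f(n)-e^{iK}f(n-1)|^2=\frac4{1+y}\;,\qquad\langle f|B|f\rangle=2\;,\qquad\|f\|^2=\frac2{1-y^2}\;.
\]
The Rayleigh quotient of $h'$ equals $-(g-1/g)^2$ for every $K$. Consequently,
\[
E_K^{(1)}\leq E^{(c)}-\tilde t\,(g-1/g)^2+O(a)\;,\qquad E_K^{(2)}\geq E^{(c)}-O(a)\;.
\]
The hypothesis on $t$ says that $a\leq\frac14c_1\tilde t\,(g-1/g)^2$. For small $c_1$ the band is thus isolated, with the stated binding energy.

Finally, $B(0)\leq0$ on odd functions and $B(\pi)\leq0$ on even functions. In these two sectors $h\geq E^{(c)}-O(a)$, so neither contains the first excited state. This fixes the parities, and Eq.~(\ref{zak}) gives $\theta=\pi$.

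\subsection{Strong coupling}\label{strong}

Since $\tilde t=\tau/g^2\leq\tau\epsilon$, Proposition~\ref{prop} implies
\begin{equation}
E^{(c)}-h(K)=D(K)+O[(a+\tau)\epsilon]\;,\qquad D(K)=aA+\tau B(K)\;.\label{D}
\end{equation}
Let $U$ map the basis vector $\nu$ of $\mathbb C^{2d}$ to $u_\nu$. Then $D=U(a+\tau\Gamma)U^\dagger$, where the only nonzero entries of $\Gamma$ are $\Gamma_{\nu,-\nu}=e^{iK\cdot\nu}$. Also $U^\dagger U=1+|\mathbf 1\rangle\langle\mathbf 1|$, with $\mathbf 1=(1,\dots,1)$. The nonzero eigenvalues of $D$ are those of $(a+\tau\Gamma)U^\dagger U$.

The matrix $\Gamma$ has eigenvalues $\pm1$, each $d$-fold. Since $\langle\mathbf 1|\Gamma|\mathbf 1\rangle=2\gamma$, the projections of $\mathbf 1$ on the two eigenspaces have squared norms $d\pm\gamma$. In each eigenspace, $d-1$ vectors orthogonal to $\mathbf 1$ give the eigenvalue $a\pm\tau$. The remaining $2\times2$ block has the characteristic polynomial
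\[
q(\mu)=\mu^2-2[(d+1)a+\tau\gamma]\,\mu+(2d+1)(a^2-\tau^2)\;,
\]
whose roots are $\mu_\pm$. The min-max principle and Eq.~(\ref{D}) now give Eq.~(\ref{bands}).

The order of the levels follows from
\begin{equation}
q(a\pm\tau)=\mp2\tau\,(a\pm\tau)(d\pm\gamma)\;.\label{q}
\end{equation}
Thus $\mu_-<a+\tau<\mu_+$ when $K\neq\Pi$ and $\tau>0$. At $\Pi$ the two roots are $a+\tau$ and $(2d+1)(a-\tau)$. They coincide when
\[
s\equiv\frac a\tau=\frac{t\,e^{g^2}}{4g^6}\qquad\text{equals}\qquad s_0=1+\frac1d\;.
\]
For $\tau=0$ the roots are $a$ and $(2d+1)a$.

The normalized gaps
\[
\Delta_+=\frac{\mu_1-\max(\mu_2,0)}{a+\tau}\;,\qquad\Delta_-=\frac{\mu_d-\max(\mu_{d+1},0)}{a+\tau}
\]
are continuous in $K$ and in $s\in[0,\infty]$. Fix a small $r>0$. By the above, $\Delta_+$ and $\Delta_-$ are strictly positive on the respective compact sets
\begin{align*}
\mathcal K_+&=\{s\geq s_0+r\}\cup\{s\geq s_0-r,\ |K-\Pi|\geq r\}\;,\\
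\mathcal K_-&=\{s\leq s_0-r\}\cup\{s\leq s_0+r,\ |K-\Pi|\geq r\}\;.
\end{align*}
They are therefore bounded below there by some $\Delta(r)>0$.

Choose $g_0$ large and $c$ small, so that the error in Eq.~(\ref{D}) is less than $\frac14(a+\tau)\min(\Delta(r),1)$. Then $E^{(1)}_K<E^{(2)}_K$ on $\mathcal K_+$ and $E^{(d)}_K<E^{(d+1)}_K$ on $\mathcal K_-$. Since $\mu_d\geq a+\tau$, the first $d$ excited levels always lie below $E^{(c)}$. It remains to treat the neighborhood $|s-s_0|\leq r$, $|K-\Pi|\leq r$, and to fix $r$.

\subsection{Anticrossing}\label{anti}

For bounded $s$ the hopping $t$ is exponentially small. For complex $|s-s_0|\leq1/2$ and $|\mathrm{Im}\,K_l|<1$, Proposition~\ref{prop} gives the analytic family
\begin{equation}
\hat D(s,K)\equiv\frac{1-E_s-h(K)}\tau=sA+B(K)+O(g^{-2})\;.\label{Dhat}
\end{equation}
Introduce the unit vectors
\[
\sigma=\frac{\sum_\nu u_\nu}{\sqrt{2d(2d+1)}}\;,\qquad o_l=\frac{u_{\nu_l}-u_{-\nu_l}}{\sqrt2}\;.
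\]
They are eigenvectors of $sA+B(\Pi)$, with eigenvalues $(2d+1)(s-1)$ and $s+1$. At $s=s_0$ these eigenvalues are equal, and lie at least $2$ above the rest of the spectrum.

Apply the construction (\ref{dC}) to this cluster. For large $g$, in a $g$-independent complex neighborhood of $(s_0,\Pi)$, it yields an analytic $(d+1)\times(d+1)$ matrix $\Lambda(s,K)$ in the basis $\sigma,o_l$. The matrix is covariant under the point group. For real arguments it is Hermitian, and its eigenvalues are the $d+1$ largest eigenvalues of $\hat D$. It differs by $O(g^{-2})$ from the matrix constructed from $sA+B(K)$. By Cauchy's estimates, the same holds for its first and second derivatives in a smaller neighborhood.

At $K=\Pi$, $\sigma$ is invariant under the point group and the $o_l$ carry the irreducible vector representation. Schur's lemma therefore makes $\Lambda(s,\Pi)$ exactly diagonal, with entries $\alpha(s)$ and $\beta(s)$, the latter $d$-fold. Together with its $s$ derivative,
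\begin{equation}
\alpha(s)-\beta(s)=2d\,(s-s_0)+O(g^{-2})\;.\label{ab}
\end{equation}
This function is strictly increasing and has exactly one zero, $s_c=s_0+O(g^{-2})$. Setting $t_c=4s_cg^6e^{-g^2}$ gives Eq.~(\ref{tc}).

By inversion, $I\Lambda(s,\Pi+k)I=\Lambda(s,\Pi-k)$. The term linear in $k$ thus connects only $\sigma$ with the $o_l$,
\begin{equation}
\Lambda(s,\Pi+k)=\begin{pmatrix}\alpha&w(k)^\dagger\\ w(k)&\beta\,1_d\end{pmatrix}+O(k^2)\;.
\end{equation}
First-order perturbation theory for $sA+B(K)$ gives
\[
w_l(k)=\langle o_l|\,k\cdot\nabla B(\Pi)\,|\sigma\rangle+O(g^{-2}|k|)=-i\sqrt{2+1/d}\;k_l+O(g^{-2}|k|)\;.
\]
In particular, $|w(k)|\geq|k|$ for large $g$.

Up to $O(k^2)$, the eigenvalues of $\Lambda$ are $\beta$, taken $d-1$ times, and
\[
\tfrac12(\alpha+\beta)\pm\sqrt{\tfrac14(\alpha-\beta)^2+|w(k)|^2}\;.
\]
For $s\geq s_c$, consider the gap between the first and second excited levels. For $s\leq s_c$, consider the gap between levels $d$ and $d+1$. In units of $\tau$, each is at least
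\[
\max(|\alpha-\beta|,|k|)-Ck^2\;,
\]
with $C$ independent of $g$. Now fix $r<1/(2C)$, small enough to stay within the above neighborhood. The bound is then positive, except at $s=s_c$, $k=0$.

Together with Sec.~\ref{strong}, this proves the isolation asserted in (a) and (b). The eigenvalues at $s=s_c$ give (c).

\subsection{Parity}\label{parity}

Let every $K_l$ be $0$ or $\pi$. The odd part of the range of $D$ is spanned by the $o_l$, and
\[
Do_l=(a-\tau\cos K_l)\,o_l\;.
\]
At $s=s_0-r$, the $d$ largest eigenvalues of $D$ are at least $a+\tau$, and all others are smaller. This group therefore contains exactly those $o_l$ for which $K_l=\pi$. At $s=s_0+r$ one has $\mu_+>a+\tau$, so the top state is even.

In both cases the gap stays open along the straight line of operators from $D$ to $E^{(c)}-h$. All these operators have the same symmetry. The exact states thus carry the same representations as those of $D$. By continuity in $t$, the assignments hold throughout $t<t_c$ and $t>t_c$, respectively.

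For $t<t_c$ the group has $n_0=0$ and $n_\pi=1$ on each axis. At $\Pi$ it carries the irreducible vector representation, and is therefore exactly degenerate. For $t>t_c$ the first excited band has $n_0=n_\pi=0$. Equation~(\ref{zak}) completes the proof of (a) and (b).

For (d), let $d=1$. When $a>\tau$, Eq.~(\ref{q}) gives $\mu_-\geq a-\tau$. For $t\geq\frac34t_c$ and large $g$, this exceeds $(a+\tau)/6$, whereas $\mu_3=0$. After decreasing $c$ and increasing $g_0$ if necessary, the first two excited bands form an isolated pair. The pair contains one even and one odd state, both at $K=0$ and at $K=\pi$. Hence its two Zak phases are equal, and Theorem~\ref{th2} is proved.

The Zak phase cannot change while the band remains isolated. For $d=1$, any path in the $(t,g)$ plane from the region of Theorem~\ref{th1} to that of Theorem~\ref{th2}(b) must therefore contain a point at which the first excited band is not isolated. This holds even if the path leaves the range of the theorems.

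\subsection{Critical hopping}\label{critical}

Let $d=1$, $K=\pi$, and $|s-2|\leq r$, so that $t$ is of order $g^6e^{-g^2}$. Let $P$ be the one-phonon projector. Since $\|V\|\leq2$ and the unperturbed gap is $1$, ordinary perturbation theory gives, uniformly in $g$,
\[
h=1-tPVP-t^2PVQ(N-1)^{-1}VP+O(t^3)\;.
\]
The second-order term is evaluated with the generating function
\[
\Phi(y)=PS_{\nu'}\,y^NS_\nu P=\sum_ny^n\Phi_n\;,
\]
in terms of which each pair $\nu,\nu'$ contributes $\sum_{n\neq1}\Phi_n/(n-1)$. Normal ordering gives, for real vectors $v,v'$,
\begin{equation}
PW(v')\,y^NW(v)P=e^{-\frac12\|v\|^2-\frac12\|v'\|^2-y\langle v'|v\rangle}\big[\,y-|v'+yv\rangle\langle v+yv'|\,\big]\;,
\end{equation}
first for real $y$ and then by analytic continuation. Up to translations, $\Phi$ is this expression with $v=gu_\nu$ and $v'=-gu_{-\nu'}$.

For $\nu'=\nu$ the prefactor is $e^{-(2-y)g^2}$, so $\Phi(y)=O(g^2e^{-g^2})$ on the unit disk. The contribution is
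\[
-\Phi_0+\int_0^1y^{-2}\,[\Phi(y)-\Phi_0-y\Phi_1]\,dy\;.
\]
It obeys the same bound, by Cauchy's estimates and the maximum principle.

For $\nu'=-\nu$,
\[
\Phi(y)=e^{-m(1-y)}\big[\,y+g^2(1-y)^2\,|u_{-\nu}\rangle\langle u_{-\nu}|\,\big]\;.
\]
The first term contributes a multiple of the identity. In the second, the Poisson weight $e^{-m}m^n/n!$ is multiplied, for $n\geq2$, by
\[
g^2\Big(\frac1{n-1}-\frac2n+\frac1{n+1}\Big)=\frac m{n^3-n}\;.
\]
The terms $n=0,1$ are $O(g^4e^{-2g^2})$. Thus the coefficient $a$ of $A$ is replaced by $t^2\chi$, with $\chi$ as in Eq.~(\ref{tc1}). The concentration of the Poisson distribution gives $\chi=m^{-2}[1+O(1/m)]$.

Put $\eta=t^2\chi/\tilde t$. Up to a multiple of the identity,
\begin{equation}
h(\pi)=\tilde t\,\big[\,T_1+T_{-1}-(\eta+g^2)\,|o_1\rangle\langle o_1|-3(\eta-g^2)\,|\sigma\rangle\langle\sigma|\,\big]+O(\tau g^{10}e^{-g^2})\;.\label{hpi}
\end{equation}
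In each parity sector the bracket is a rank-one perturbation of the free chain, with at most one level below $-2$. Write such a level as $-(\xi+1/\xi)$, with $\xi>1$. The free resolvent at this energy has the kernel $(-\xi)^{-|n-n'|}/(\xi-1/\xi)$. Its expectation value is $1/\xi$ in $o_1$, and $(3\xi+1)/[3\xi(\xi-1)]$ in $\sigma$. The odd and even levels are therefore determined by
\[
\xi=\eta+g^2\;,\qquad(\eta-g^2)(3\xi+1)=\xi(\xi-1)\;,
\]
respectively. They coincide when $\xi^2-(3g^2-1)\xi-g^2=0$, that is, when
\[
2\eta=g^2-1+\sqrt{9g^4-2g^2+1}\;.
\]
This is the leading expression in Eq.~(\ref{tc1}). It corresponds to $s=2+O(g^{-2})$, inside the interval considered.

At this value of $s$, Eq.~(\ref{hpi}) and the min-max principle in each sector give $\alpha-\beta=O(g^{10}e^{-g^2})$. By Eq.~(\ref{ab}), the slope of $\alpha-\beta$ exceeds $1$. Its zero $s_c$ thus lies within $O(g^{10}e^{-g^2})$ of this value, which proves Theorem~\ref{th3}.

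\section{Electron properties}

The transition can be seen in the single-electron spectral function. In the present representation the bare electron is the vector $W(-g\delta_0)\Omega$. The quasiparticle weight of a normalized eigenvector $\psi$ is $Z=|\langle W(-g\delta_0)\Omega|\psi\rangle|^2$. For $g\geq g_0$, the weight of the first excited level at the zone corner is
\begin{equation}
Z_\Pi^{(1)}=
\begin{cases}
0\;,&0<t<t_c\;,\\[4pt]
\dfrac{2d}{2d+1}\,g^2e^{-g^2}\,[1+O(g^{-2})]\;,&t_c<t\leq2t_c\;.
\end{cases}\label{Z}
\end{equation}

The first line is the parity selection rule of Ref.~\onlinecite{Barisic04}, applied to Theorem~\ref{th2}(a). For the second, write $\psi=Jf$, where $f$ is the top even eigenvector of $\hat D(s,\Pi)$. The estimate (\ref{Dhat}) holds for all real $s$ in question. In the even sector, $\sigma$ is the top eigenvector of $sA+B(\Pi)$, with a gap of at least $2d(s-1)>1$. Hence $f=\sigma+O(g^{-2})$.

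The overlap of the bare electron with the one-phonon state $f$ is $-ge^{-g^2/2}f(0)$, and $\sigma(0)^2=2d/(2d+1)$. The correction due to $J-P$ is $O(t/g)=O(g^5e^{-g^2})$, which is absorbed in the error term. This proves Eq.~(\ref{Z}).

The lowest excited peak at the zone corner is thus strictly absent below $t_c$, and appears with a finite weight immediately above it.

\section{Summary}

The lowest excited states of the Holstein polaron have two regimes, which differ in their Zak phase. In one dimension the first excited band is centered on the bonds for every $g>1$ at small hopping. At strong coupling it becomes site-centered through a conical touching with the second excited band, at the hopping given by Eq.~(\ref{tc1}). For $t\leq cg$ these two bands touch nowhere else. In higher dimensions the same transition separates a group of $d$ bands, degenerate at the zone corner, from a single isolated band. In every dimension it is marked by a jump of the quasiparticle weight.

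The range $t\leq cg$ contains every fixed hopping once $g$ is large enough, but the constants $c$, $c_1$, and $g_0$ have not been evaluated. The theorems do not cover the crossover at moderate $t$, and for $d=1$ they do not resolve the third excited band. In particular, the crossing found near the zone boundary at $t=5$, $g\approx3.3$ in Ref.~\onlinecite{Barisic04} involves the same two parities, but lies outside the range established here. Whether a single transition line connects it to $t_c(g)$ remains open.

\end{document}
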